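\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs,cite,hyperref}

\begin{document}

\begin{center}
{\Large\bf Extending the HL-LHC Reach for the Chern-Simons Portal\\ with Inclusive Displaced Dimuons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Chern-Simons portal couples a long-lived vector boson $X$ to a pair of $W$ bosons with strength $c_W$. Existing HL-LHC projections require a prompt lepton in addition to the displaced decay $X\to\mu^+\mu^-$. We study a search for the muon pair alone. The $W$ propagator cancels in the production of a longitudinal $X$, so the pairs are hard enough to trigger the event. Under three stated assumptions on Drell-Yan production, we derive an analytic lower bound on the signal yield from the published $W$ and $WH$ cross sections. For 3000~fb$^{-1}$, an assumed efficiency of 50\% and 100 background events, the expected 95\% CL limits at $g_{X\ell\ell}^2=10^{-7}$ are $c_W^2=(1.0,\,1.3,\,2.0)\times10^{-8}$ for $m_X=5,10,15$~GeV. At 5 and 15~GeV these are 100 and 5 times stronger than the latest projection. Without background the reach is $c_W^2=6.6\times10^{-10}$ at $m_X=10$~GeV and $g_{X\ell\ell}^2=10^{-6}$, about 15 times beyond the earlier background-free projection. A calibration on the CMS scouting search indicates that 101~fb$^{-1}$ of existing data are already sensitive to $c_W^2\approx10^{-7}$.
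\end{abstract}

\section{Introduction}\label{sec:intro}

Dark matter, neutrino masses and the baryon asymmetry all call for physics beyond the Standard Model (SM). The new states need not be heavy. They may have escaped detection because their couplings are small, and they can then travel a measurable distance before decaying. Such long-lived particles are now a regular target at the Large Hadron Collider (LHC)~\cite{Alimena}.

Decays to muon pairs are especially accessible. The CMS data scouting stream records pairs of muons with transverse momenta as low as 3~GeV and needs no other object in the event. A search with 101~fb$^{-1}$ covered transverse displacements up to 11~cm~\cite{CMS2}, and a Run~3 search extended the range to 70~cm~\cite{CMS3}. Neither found a significant excess. Scouting results have been reinterpreted and extrapolated to the High-Luminosity LHC (HL-LHC) for dark showers~\cite{Cheng} and for two dark vectors coupled to hypercharge~\cite{Loi}.

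The Chern-Simons portal~\cite{Antoniadis,Alekhin,Gorkavenko} contains one new vector boson $X$. Its couplings to the electroweak bosons remain after heavy fermions that take part in anomaly cancellation are integrated out. The $W$ width gives only the weak bound $c_W^2\lesssim10^{-3}(m_X/\text{GeV})^2$ on the $XWW$ coupling~\cite{Alekhin}. Two studies have estimated the HL-LHC reach in the decay $X\to\mu^+\mu^-$, whose strength relative to $c_W$ is $g_{X\ell\ell}$:
\begin{itemize}
\item Bondarenko et al.~\cite{Bondarenko} used $W\to X\ell\nu$ with perfect reconstruction and no background. They reach $c_W^2\sim10^{-8}$ at $m_X=10$~GeV and $g_{X\ell\ell}^2\sim10^{-6}$ (as quoted in Ref.~\cite{NM}), and $c_W^2\simeq10^{-9}$ at best.
\item Nourbakhsh and Mohammadi Najafabadi~\cite{NM} simulated $pp\to WXj$ with $W\to e\nu$, including pile-up and SM backgrounds. At $g_{X\ell\ell}^2\sim10^{-7}$ they reach $c_W^2=10^{-6}$ for $m_X=5$~GeV and $c_W^2\sim10^{-7}$ for $m_X=15$~GeV.
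\end{itemize}

In this work we keep the model of these studies and drop every requirement on the $W$ decay and on jets. We derive a lower bound on the resulting yield and convert it into expected limits. One choice of detector performance is calibrated on a published CMS limit, in the spirit of Refs.~\cite{Cheng,Loi}. No events are simulated, and all numbers follow from closed formulas and one-dimensional integrals. The HL-LHC efficiency and background are inputs, so we also state how poor they can be before the improvement is lost.

Section~\ref{sec:theory} defines the model and gives the amplitudes. Section~\ref{sec:analysis} treats production, selection and backgrounds. The limits are obtained and compared with earlier work in Section~\ref{sec:results}, and Section~\ref{sec:summary} concludes.

\section{Theoretical Framework}\label{sec:theory}

We use the benchmark of Refs.~\cite{Bondarenko,NM}, in which the $XZZ$ and $XZ\gamma$ couplings are negligible:
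\begin{equation}
\mathcal L=c_W\left(\epsilon^{\mu\nu\lambda\rho}X_\mu W^+_\nu\partial_\lambda W^-_\rho+\text{h.c.}\right)
+c_W\,g_{X\ell\ell}\,X^\nu\sum_{\ell=e,\mu,\tau}\bar\ell\gamma_5\gamma_\nu\ell .
\label{eq:L}
\end{equation}
Both couplings are real. The vertex for $W(q_1)\to W(q_2)X$ is $c_W\epsilon^{\mu\nu\lambda\rho}(q_1+q_2)_\lambda$, with the normalization of Eq.~(A1) of Ref.~\cite{Bondarenko}. We consider $5\le m_X\le15$~GeV and use $M_W=80.37$~GeV, $\Gamma_W=2.085$~GeV and $\alpha_W=g^2/4\pi=0.0339$.

As in both earlier studies, $X$ decays only to charged leptons. Neglecting the electron and muon masses,
\begin{equation}
\Gamma_X=\frac{c_W^2g_{X\ell\ell}^2m_X}{12\pi}\,(2+\beta_\tau^3),\qquad
\mathcal B_{\mu\mu}=\frac1{2+\beta_\tau^3},\qquad
\beta_\tau^2=1-\frac{4m_\tau^2}{m_X^2}.
\label{eq:width}
\end{equation}
Additional decay modes, such as loop-induced decays to quarks, would enter our yield formula only through $\mathcal B_{\mu\mu}$ and the proper decay length $c\tau$.

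Production is dominated by the longitudinal $X$, as is usual for a light vector coupled to an anomalous current~\cite{Alekhin,Dror}. Let $q_1^2=Q^2$, and let $X$ have energy $\omega$ and momentum $p$ in the rest frame of $q_1$. In the plane spanned by time and the decay axis, the longitudinal polarization of $X$ is $(p,\omega)/m_X$ and $q_1+q_2=(2Q-\omega,-p)$. The Levi-Civita tensor then forces both $W$ polarizations to be transverse. The two nonzero helicity amplitudes have modulus
\begin{equation}
|A_L|=c_W\frac{p^2+\omega(2Q-\omega)}{m_X}=c_W\frac{Q^2-q_2^2}{m_X}.
\end{equation}
The spin-averaged width is therefore
\begin{equation}
\Gamma_L=\frac23\,|A_L|^2\frac{p}{8\pi Q^2}
=\frac{c_W^2\,p\,(Q^2-q_2^2)^2}{12\pi m_X^2Q^2},
\label{eq:GL}
\end{equation}
which is exact in $m_X$.

For the decay of an on-shell $W$ we set $Q=M_W$. In the limit $m_X\ll M_W$,
\begin{equation}
\Gamma(W\to X\ell\nu)=\int_0^{M_W^2}\frac{dq_2^2}{\pi}\,\frac{\alpha_Wq_2^2/12}{(M_W^2-q_2^2)^2}\,\Gamma_L
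=\frac{\alpha_Wc_W^2M_W^3}{1728\pi^2m_X^2}.
\label{eq:Wdecay}
\end{equation}
Summed over fermions, the branching fraction is $c_W^2M_W^2/(144\pi^2m_X^2)$. The width quoted in Eq.~(A2) of Ref.~\cite{Bondarenko} is four times larger than Eq.~\eqref{eq:Wdecay}. We keep our smaller normalization and compare with the limits of that paper as published, which can only understate our gain.

\section{Analysis}\label{sec:analysis}

The signal is $pp\to W^*\to WX$ with $X\to\mu^+\mu^-$, for any $W$ decay and any number of jets. The yield of Ref.~\cite{Bondarenko} is normalized to on-shell $W$ decays, which give softer $X$ bosons. Ref.~\cite{NM} uses associated production, but keeps only the 11\% of events with $W\to e\nu$ and also requires a jet and missing momentum.

\subsection{Signal production}

Consider a colorless final state $F$ produced by one $W^*$ emitted from a massless quark line. After integration over the phase space of $F$, the decay tensor depends only on $q_1$. Current conservation leaves a single structure, with a coefficient proportional to the width $\Gamma_F(Q)$. To all orders in QCD, therefore,
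\begin{equation}
\frac{d\sigma_F}{dQ}=\frac{2K(Q)}{(Q^2-M_W^2)^2+M_W^2\Gamma_W^2}\,\frac{\Gamma_F(Q)}{\Gamma_{\ell\nu}(Q)},
\qquad \Gamma_{\ell\nu}(Q)=\frac{\alpha_WQ}{12},
\label{eq:fact}
\end{equation}
where $K(Q)\ge0$ is independent of $F$ and includes both charges. This is the factorization used for Higgs-strahlung~\cite{HW,BDH}. At leading order, $K/Q$ is proportional to the quark-antiquark luminosity per unit $\ln Q^2$.

We make three assumptions.
\begin{enumerate}
\item[(i)] $K(Q)$ has no local minimum for $Q>M_W$. This reflects the steepening of the parton luminosity with mass.
\item[(ii)] Acceptances can be computed with Born kinematics, in which the $W^*$ has no transverse momentum.
\item[(iii)] The rapidity acceptance is at least that of a $W^*$ distributed uniformly in $|y|<4.8$. Our selection implies $Q>109$~GeV, for which this interval contains the whole kinematic range. The true distribution is more central.
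\end{enumerate}
Assumptions (ii) and (iii) can be tested on $W\to\ell\nu$, where the kinematic range is $|y|<5.09$. For $p_T^\ell>25$~GeV and $|\eta_\ell|<2.5$ they give an acceptance of $0.707\times2.5/5.09=0.35$. The ATLAS fiducial and total cross sections give the larger value 0.39~\cite{ATLASW}.

For $F=WX$ with a longitudinal $X$, the factor $(Q^2-M_W^2)^2$ in Eq.~\eqref{eq:GL} cancels the propagator. The term $M_W^2\Gamma_W^2$ is a correction below 0.1\% for $Q>109$~GeV. The $W^*$ has spin projection $\pm1$ along both the beam and the decay axis, so the polar angle of $X$ follows $\frac38(1+\cos^2\theta)$. With $p_T=p\sin\theta$ we obtain
\begin{equation}
\frac{d\sigma}{p_T}=\frac{2c_W^2}{\pi\alpha_Wm_X^2}\,K(Q)\,\frac{dQ}{Q^3}\;\frac38(1+\cos^2\theta)\,d\theta .
\label{eq:dsigma}
\end{equation}
The process behaves as a contact interaction, like the production of an axion-like particle with a $W$ boson~\cite{Brivio}.

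Two published cross sections constrain $K$. We use their 13~TeV values throughout, which underestimates the rate at 14~TeV. First, the measurement $\sigma(W\to\ell\nu)=20.6$~nb~\cite{ATLASW} gives, in the narrow-width approximation,
\begin{equation}
K(M_W)=\frac{M_W^2\Gamma_W}{\pi}\,\sigma(W\to\ell\nu)=8.8\times10^7~\text{pb GeV}^3 .
\end{equation}

Second, $\sigma(WH)=1.36$~pb for $m_H=125.09$~GeV~\cite{Higgs}. Contributions not described by Eq.~\eqref{eq:fact} change this value by a few percent. Define
\begin{gather}
Q_0=M_W+m_H,\qquad u=Q_0/Q,\nonumber\\
r=M_W^2/Q^2=0.153\,u^2,\qquad \kappa=(1-u^2)(1-0.0474\,u^2).
\end{gather}
The standard result $\Gamma_{WH}/\Gamma_{\ell\nu}=\frac14\sqrt\kappa\,(\kappa+12r)$~\cite{BDH} gives
\begin{equation}
\sigma(WH)=\frac1{2Q_0^3}\int_0^1du\,u\,h(u)\,K(Q_0/u),\qquad
h(u)=\frac{u\sqrt\kappa\,(\kappa+12r)}{(1-r)^2}.
\label{eq:WH}
\end{equation}
The function $h$ has its maximum, 0.891, at $u\simeq0.83$, and $\int_0^1uh\,du=0.3257$. The average of $K$ over $Q>Q_0$ with weight $uh$ is thus
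\begin{equation}
\bar K=\frac{2Q_0^3\,\sigma(WH)}{0.3257}=7.24\times10^7~\text{pb GeV}^3 .
\end{equation}

Since $\bar K$ is an average, $K\ge\bar K$ at some point above $Q_0$. Also $K(M_W)>\bar K$, so assumption (i) implies
\begin{equation}
K(Q)\ge\bar K\qquad\text{for } M_W\le Q\le Q_0 .
\label{eq:low}
\end{equation}
Above $Q_0$ we need no information on the shape of $K$. From $h<0.9$,
\begin{equation}
Q_0^2\int_{Q_0}^\infty\frac{dQ}{Q^3}\,K=\int_0^1du\,uK\ \ge\ \frac1{0.9}\int_0^1du\,uhK\ >\ 0.36\,\bar K .
\label{eq:high}
\end{equation}

The angular integral of Eq.~\eqref{eq:dsigma} over $\sin\theta>s$ is
\begin{equation}
J(s)=\frac38\left(3\arccos s-s\sqrt{1-s^2}\right),
\end{equation}
which decreases with $s$. The momentum $p$ decreases with $m_X$ at fixed $Q$, so the kinematics of $m_X=15$~GeV give a lower bound for all our masses. For $Q>Q_0$ we replace $p$ by the smaller value $p_0=p(Q_0)=86.3$~GeV. Equations~\eqref{eq:dsigma}, \eqref{eq:low} and \eqref{eq:high} then give, for $25~\text{GeV}\le k<p_0$,
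\begin{equation}
\int_{p_T>k}\frac{d\sigma}{p_T}\ \ge\ \sigma_0\,\frac{c_W^2}{m_X^2}\,t(k),\qquad
\sigma_0=\frac{2\bar K}{\pi\alpha_WQ_0^2}=3.22\times10^4~\text{pb GeV},
\label{eq:tail}
\end{equation}
where
\begin{equation}
t(k)=\int_k^{p_0}dp\,\frac{Q_0^2\,p}{E\omega\,(E+\omega)^2}\,J(k/p)+0.36\,J(k/p_0).
\label{eq:t}
\end{equation}
Here $E^2=p^2+M_W^2$ and $\omega^2=p^2+(15~\text{GeV})^2$, and we used $Q=E+\omega$. Only angles with $\sin\theta>0.28$ have been counted. Table~\ref{tab:t} lists $t$ at five thresholds $k_i$.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
$k_i$ [GeV] & 25 & 35 & 50 & 65 & 80\\
\midrule
First term of Eq.~\eqref{eq:t} & 1.01 & 0.61 & 0.267 & 0.089 & 0.011\\
Second term & 0.480 & 0.417 & 0.322 & 0.224 & 0.108\\
Value used, $t_i\le t(k_i)$ & 1.48 & 1.02 & 0.58 & 0.31 & 0.11\\
\bottomrule
\end{tabular}
\caption{The function $t(k)$ that bounds the transverse momentum spectrum of $X$.}
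\label{tab:t}
\end{table}

Any nonnegative, nondecreasing function $\Phi(p_T)$ lies above the staircase that jumps to $\Phi(k_i)$ at each $k_i$. Applying Eq.~\eqref{eq:tail} to each jump and setting $t_6=0$,
\begin{equation}
\int_{p_T>25\,\text{GeV}}\frac{d\sigma}{p_T}\,\Phi(p_T)\ \ge\ \sigma_0\frac{c_W^2}{m_X^2}\sum_{i=1}^5(t_i-t_{i+1})\,\Phi(k_i).
\label{eq:stair}
\end{equation}
The choice $\Phi=p_T$ gives
\begin{equation}
\sigma(pp\to WX,\ p_T>25~\text{GeV})\ \ge\ 2.0~\mu\text{b}\times c_W^2\left(\frac{\text{GeV}}{m_X}\right)^2 .
\end{equation}
For on-shell $W$ decays with no cut at all, Eq.~\eqref{eq:Wdecay} and a total $W$ cross section of 190~nb give a coefficient of only $0.86~\mu$b.

\subsection{Event selection and signal yield}

We require two oppositely charged muons from a common vertex, with
\begin{equation}
p_T^\mu>5~\text{GeV},\qquad|\eta_\mu|<2.4,\qquad p_T^{\mu\mu}>25~\text{GeV},\qquad l_1<l_{xy}<l_2 ,
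\label{eq:cuts}
\end{equation}
where $l_{xy}$ is the transverse displacement of the vertex. The muon cuts are those of Ref.~\cite{Bondarenko} and are tighter than those of Ref.~\cite{NM}. The cut on $p_T^{\mu\mu}$ selects the high-momentum category of the CMS searches~\cite{CMS2,CMS3}. We denote by $n$ the expected number of decays that satisfy Eq.~\eqref{eq:cuts}, before trigger, reconstruction and isolation losses.

\paragraph{Muon transverse momenta.}
We reach the $X$ rest frame by a boost along the beam (axis 3) followed by a boost along $\vec p_T$ (axis 1). Let $\hat v$ be the muon direction in this frame and $m_T^2=p_T^2+m_X^2$. The laboratory muon momenta have components $\frac12(p_T\pm m_Tv_1)$ along $\vec p_T$. Both exceed 5~GeV if
\begin{equation}
|v_1|<b\equiv\frac{p_T-10~\text{GeV}}{m_T}.
\end{equation}

Let $\vec A$ be the vector of production amplitudes for the three polarizations of $X$. The decay distribution is $\frac3{8\pi}(|\vec A|^2-|\hat v\cdot\vec A|^2)$. Its integral over $|v_1|<b$ is
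\begin{equation}
R=f_\parallel|A_1|^2+f_\perp\left(|A_2|^2+|A_3|^2\right),\qquad
f_\parallel=\frac{3b-b^3}2,\qquad f_\perp=\frac{3b+b^3}4 .
\end{equation}
In the $W^*$ frame, axis 3 is the four-vector $(p\cos\theta,0,0,\omega)/m_T$. Contracting it with the longitudinal polarization gives $A_L=A_1\cos\psi+A_3\sin\psi$, with $\sin\psi=m_X\cos\theta/m_T$. By the Cauchy-Schwarz inequality, $|A_L|^2\le R\,(\cos^2\psi/f_\parallel+\sin^2\psi/f_\perp)$. Since $f_\perp\le f_\parallel$,
\begin{equation}
R\ge f\,|A_L|^2,\qquad f=\frac{m_T^2}{p_T^2/f_\parallel+m_X^2/f_\perp}.
\end{equation}
The accepted rate is thus at least $f$ times the longitudinal rate, including any interference with the transverse states.

\paragraph{Muon pseudorapidities.}
The identity $m_X^2=2p_{T1}p_{T2}(\cosh\Delta\eta-\cos\Delta\phi)$ implies $m_X^2\ge p_{T1}p_{T2}(\Delta\eta)^2$. For the decays kept above, this gives
\begin{equation}
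|\Delta\eta|\le\delta\equiv\frac{m_X}{\sqrt{5~\text{GeV}\,(p_T-5~\text{GeV})}} .
\end{equation}
Both muons then lie in $|\eta|<2.4$ for an interval of $W^*$ rapidities of length at least $4.8-\delta$. For $\sin\theta>0.28$ the rapidity of $X$ in the $W^*$ frame is below 2 in magnitude, so this interval lies inside $|y|<4.8$. By assumption (iii), the kinematic acceptance is at least
\begin{equation}
a(p_T)=f\;\frac{4.8-\delta}{9.6}.
\end{equation}
It increases with $p_T$, because $b$ increases while $m_X/m_T$ and $\delta$ decrease.

\paragraph{Decay position.}
With $\lambda=c\tau\,p_T/m_X$, the probability of a decay in the radial range is
\begin{equation}
P(l_1,l_2;p_T)=e^{-l_1/\lambda}-e^{-l_2/\lambda}.
\end{equation}
The product $\lambda P=\int_{l_1}^{l_2}e^{-l/\lambda}dl$ increases with $\lambda$. Hence $\Phi=p_T\,aP$ increases with $p_T$ for every lifetime, and Eq.~\eqref{eq:stair} applies. For an integrated luminosity $\mathcal L_{\rm int}$ we obtain our main formula,
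\begin{equation}
\begin{split}
n\ &\ge\ \mathcal L_{\rm int}\,\mathcal B_{\mu\mu}\,\sigma_0\frac{c_W^2}{m_X^2}\sum_{i=1}^5(t_i-t_{i+1})\,k_i\,a(k_i)\,P(l_1,l_2;k_i)\\
&\equiv\ \frac{\mathcal L_{\rm int}}{3000~\text{fb}^{-1}}\;\frac{c_W^2}{10^{-8}}\;\sum_{i=1}^5\nu_i\,P(l_1,l_2;k_i).
\end{split}
\label{eq:main}
\end{equation}
The weights $\nu_i$ are given in Table~\ref{tab:nu}. On-shell $W$ decays and $W$ fusion would add to this yield.

\begin{table}[ht]
\centering
\begin{tabular}{cccccccc}
\toprule
$m_X$ [GeV] & $\mathcal B_{\mu\mu}$ & $c\tau_0$ [cm] & $\nu_1$ & $\nu_2$ & $\nu_3$ & $\nu_4$ & $\nu_5$\\
\midrule
5 & 0.426 & 63.4 & 64 & 101 & 97 & 96 & 66\\
8 & 0.368 & 34.2 & 19.2 & 31.6 & 31.0 & 31.3 & 21.7\\
10 & 0.355 & 26.4 & 10.7 & 18.3 & 18.4 & 18.7 & 13.0\\
15 & 0.343 & 17.0 & 3.47 & 6.60 & 7.06 & 7.40 & 5.24\\
\bottomrule
\end{tabular}
\caption{Inputs to Eq.~\eqref{eq:main}. The proper decay length is $c\tau=c\tau_0\times10^{-15}/(c_W^2g_{X\ell\ell}^2)$.}
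\label{tab:nu}
\end{table}

\subsection{Background processes and detector performance}\label{sec:bkg}

Displaced muon pairs arise from heavy-flavor decays, interactions in the detector material and accidental track crossings. Without a prompt lepton, these must be rejected using the pair itself. CMS requires the pair momentum to point along the flight direction, vetoes vertices near material, and classifies events by isolation. It then fits a peak with a mass resolution of about 1.1\%~\cite{CMS2}. The selection efficiency after the trigger is typically 55--75\%.

CMS reports few events above about 5~GeV, especially for $l_{xy}>0.2$~cm, and the background from single $b$-hadron decays ends near this mass~\cite{CMS2}. Beyond 3~cm the overall background falls roughly as $l_{xy}^{-2.5}$~\cite{Cheng}. The $\Upsilon$ region, which contains $m_X=10$~GeV, is masked in both CMS searches. The $\Upsilon$ states decay promptly, so we apply no mask when $l_{xy}>2$~cm is required.

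We summarize the detector performance by one number, the value $n_{95}$ of $n$ that is expected to be excluded at 95\% CL. It can be calibrated on a published result. For $H\to Z_DZ_D$ with $m_{Z_D}=8$~GeV and $c\tau=10$~cm, the median expected CMS limit with 101~fb$^{-1}$ is (Ref.~\cite{CMS2}, caption of Fig.~4)
\begin{equation}
\mathcal B(H\to Z_DZ_D)\,\mathcal B(Z_D\to\mu\mu)=1.2\times10^{-5}.
\end{equation}
With the gluon fusion cross section of 48.6~pb~\cite{Higgs} and two dark photons per event, this corresponds to 118 dimuon decays.

At Born level the dark photons are emitted isotropically in the Higgs frame with momentum 62~GeV, so $\lambda=77.5~\text{cm}\times\sin\theta$. The number that decay within the CMS range of 11~cm is
\begin{equation}
118\int_0^{\pi/2}d\theta\,\sin\theta\left(1-e^{-0.142/\sin\theta}\right)\le118\,\frac\pi2\left(1-e^{-0.142}\right)<25 ,
\label{eq:cal}
\end{equation}
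since the integrand increases with $\theta$. We therefore take $n_{95}=25$ for the Run~2 search. This value includes the actual trigger, backgrounds and systematic uncertainties.

Applying it to $X$ assumes that a decay satisfying Eq.~\eqref{eq:cuts} is on average at least as easy to detect as a decay counted in Eq.~\eqref{eq:cal}. This is reasonable, because both signals are isolated, mostly longitudinal vector bosons of similar momentum, and Eq.~\eqref{eq:cal} also counts decays outside the muon acceptance. Using the calibration away from 8~GeV is a further extrapolation, and it is least secure at 5~GeV.

\section{Results}\label{sec:results}

We use a Poisson likelihood with a flat prior on the signal and a 5\% uncertainty on the background normalization, as in Ref.~\cite{NM}. Without background, the 95\% CL limit on the number of selected signal events is $S_{95}=3.0$. For a large expected background $n_B$ the posterior is approximately half a Gaussian, and
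\begin{equation}
S_{95}\simeq1.96\sqrt{n_B+(0.05\,n_B)^2}.
\label{eq:S95}
\end{equation}
If $\varepsilon$ is the mean efficiency for decays satisfying Eq.~\eqref{eq:cuts}, then $n_{95}=S_{95}/\varepsilon$. We consider three scenarios for 3000~fb$^{-1}$.

\begin{itemize}
\item \textbf{A: ideal detector.} Following Ref.~\cite{Bondarenko}, we take $\varepsilon=1$ and $n_B=0$ for $2~\text{cm}<l_{xy}<3$~m and $|z|<7$~m, so $n_{95}=3$.

The rapidity $y_X$ lies between those of the muons, and $|z|=l_{xy}(m_T/p_T)\sinh|y_X|$ with $m_T/p_T<1.17$. The condition on $z$ therefore holds automatically for $l_{xy}<1$~m. It holds up to 3~m if both muons have $|\eta|<1.4$. In Eq.~\eqref{eq:main} we thus use
\begin{equation}
P=P(2~\text{cm},1~\text{m})+\frac{2.8-\delta}{4.8-\delta}\,P(1~\text{m},3~\text{m}),
\end{equation}
with $\delta$ set to its largest value, $m_X/(10~\text{GeV})$.

\item \textbf{B: tracker search with background.} We use $2<l_{xy}<70$~cm, which is within the range of Ref.~\cite{CMS3}, and assume $\varepsilon=0.5$ and $n_B=100$ in the mass window. Equation~\eqref{eq:S95} gives $S_{95}\simeq22$. We round this up to 25 to allow for Poisson corrections and the efficiency uncertainty, so $n_{95}=50$.

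\item \textbf{C: the Run~2 search without upgrades.} We use $0.2<l_{xy}<11$~cm and scale the calibration of Section~\ref{sec:bkg} as if the search were already dominated by background statistics. This gives $n_{95}=25\sqrt{3000/101}=136$. Any additional degradation from pile-up is not included.
\end{itemize}
We also give the sensitivity of the existing Run~2 data, with the radial range of scenario C, 101~fb$^{-1}$ and $n_{95}=25$.

Table~\ref{tab:limits} lists the smallest $c_W^2$ at which the right side of Eq.~\eqref{eq:main} reaches $n_{95}$. As an example, take scenario B with $m_X=15$~GeV, $g_{X\ell\ell}^2=10^{-7}$ and $c_W^2=2.0\times10^{-8}$. Then $c\tau=8.5$~cm, and the five probabilities are 0.861, 0.875, 0.847, 0.798 and 0.743. This gives $n\ge49$, at the edge of the exclusion.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\toprule
$m_X$ [GeV] & $g_{X\ell\ell}^2$ & A & B & C & Run 2 & Earlier HL-LHC\\
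\midrule
5 & $10^{-7}$ & 0.14 & 1.0 & (4.2) & (10) & 100~\cite{NM}\\
8 & $10^{-7}$ & 0.15 & 1.1 & 4.5 & 12 & \\
10 & $10^{-7}$ & 0.17 & 1.3 & -- & -- & \\
15 & $10^{-7}$ & 0.22 & 2.0 & (6.6) & (28) & $\sim10$~\cite{NM}\\
\midrule
10 & $10^{-6}$ & 0.066 & 0.74 & -- & -- & $\sim1$~\cite{Bondarenko}\\
5 & $10^{-5}$ & 0.017 & 0.15 & (0.53) & (2.0) & \\
\bottomrule
\end{tabular}
\caption{Expected 95\% CL reach in $c_W^2$, in units of $10^{-8}$. Parentheses mark the use of the 8~GeV calibration at another mass. Dashes mark the region masked by CMS.}
\label{tab:limits}
\end{table}

Each entry is the lower edge of an excluded interval, which closes at larger couplings when the decay length falls well below $l_1$. For long lifetimes $n\propto c_W^4g_{X\ell\ell}^2$, so the reach in $c_W^2$ scales as $\sqrt{n_{95}}/g_{X\ell\ell}$. A 20\% change in the signal normalization moves the entries by about 10--20\%.

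Ref.~\cite{NM} includes backgrounds, so it is best compared with scenarios B and C. Scenario B improves its reach in $c_W^2$ by a factor of 100 at 5~GeV and 5 at 15~GeV. Scenario C gives a factor of 24 at 5~GeV and only a marginal gain at 15~GeV. At the two limits quoted in Ref.~\cite{NM}, the volume of scenario B contains at least $2.9\times10^4$ and 200 signal decays, respectively. The inclusive search is the stronger one whenever $n_{95}$ is below these numbers. For $\varepsilon=0.5$, this allows about 800 background events at 15~GeV and far more at 5~GeV.

Ref.~\cite{Bondarenko} is best compared with scenario A, although zero background is a stronger assumption without a prompt lepton. Its inputs are $\sigma_W=190$~nb, a branching fraction of $2.9\,c_W^2(\text{GeV}/m_X)^2$ and an overall efficiency of 0.023. Even for a decay probability of one, three events then require
\begin{equation}
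c_W^2\ge7.9\times10^{-11}\,(m_X/\text{GeV})^2 .
\end{equation}
Every entry of scenario A lies below this floor. At $m_X=10$~GeV and $g_{X\ell\ell}^2=10^{-6}$, the gain over the quoted reach of $10^{-8}$ is a factor of about 15. At that quoted point, the volume of scenario B contains about 66 decays or more. The inclusive search therefore stays ahead of the background-free projection with $\varepsilon=0.5$ and up to about 180 background events. With the performance of scenario C it would not.

The Run~2 column shows that data already analyzed have a sensitivity comparable to the HL-LHC projection of Ref.~\cite{NM}. At 8~GeV, where the calibration applies directly, the reach is $c_W^2=1.2\times10^{-7}$, more than five orders of magnitude below the bound from the $W$ width. CMS saw no significant peak in these data. Our number is nevertheless an expected sensitivity, and an observed limit would require the observed yields in each category.

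\section{Summary and Conclusions}\label{sec:summary}

We have studied an inclusive displaced dimuon search for the Chern-Simons portal. The cancellation of the $W$ propagator makes associated production both harder and more abundant than production in $W$ decays. Under assumptions (i)--(iii), the $W$ and $WH$ cross sections give the lower bound~\eqref{eq:main} on the signal yield, valid for any lifetime and for $5\le m_X\le15$~GeV.

With 50\% efficiency and 100 background events, the HL-LHC reaches $c_W^2=(1\text{--}2)\times10^{-8}$ at $g_{X\ell\ell}^2=10^{-7}$, which is 5 to 100 times beyond the $W+X+\text{jet}$ projection. At $m_X=5$~GeV and $g_{X\ell\ell}^2=10^{-5}$ the reach is $c_W\approx4\times10^{-5}$, and $1.3\times10^{-5}$ for an ideal detector.

We have not derived the efficiency or the background at 200 interactions per crossing. Once they are known, they can be inserted in our results through $n_{95}$. In the meantime, an interpretation of the existing CMS scouting data in this model would test couplings that had been projected only for the HL-LHC.

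\end{document}
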